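\documentclass[leqno]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\Bd}{{\mathbb B_d}}
\newcommand{\Hk}{{\cH_k}}
\newcommand{\Hbeta}{{\cH_\beta}}
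\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}

\title{The range of polynomial approximation in\\ generalized de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Hk(b)$ be the space with reproducing kernel $k(1-bb^*)$. Aleman and
Dahlin gave sufficient conditions for the kernels $k_y$ to span a dense
subspace of $\Hk(b)$. We give a necessary and sufficient condition, and we use
it to find the exact range of Sarason's density theorem among the kernels
$(1-\la z,w\ra)^{-\beta}$, $\beta>1$, on the unit ball of $\bC^d$. The
polynomials are dense for every non-extreme $b$ if and only if $\beta\ge d$.
They are dense whenever they belong to the space if and only if $\beta>d$. For
$1<\beta<d$ density can fail even though $M_a^*M_a+M_b^*M_b\le I$ for a
polynomial $a$ without zeros in the ball. This answers a question of Aleman
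and Dahlin. We answer another of their questions by showing that there are
inner functions $b$ in the disc for which the polynomials are dense in all the
spaces with kernel
$\big((1-b(z)\overline{b(w)})/(1-z\overline w)\big)^m$, $m\ge2$.
\end{abstract}

\section{Introduction}
To a function $b$ in the unit ball of $H^\infty(\bD)$, de Branges and Rovnyak
\cite{dBR} associated the Hilbert space $\cH(b)$ with reproducing kernel
\[
	\frac{1-b(z)\overline{b(w)}}{1-z\overline w},\quad z,w\in\bD.
\]
A basic theorem of Sarason \cite{Sarason} states that the following are
equivalent:
\begin{enumerate}[label=(\roman*)]
\item $b$ is a non-extreme point of the unit ball of the multiplier algebra,
\item $\cH(b)$ contains the polynomials,
\item the polynomials form a dense subset of $\cH(b)$.
\end{enumerate}
For row-valued $b$ with $\log(1-\|b\|^2)\in L^1$, assertion (iii) was proved by
Aleman and Malman \cite{AM} in the case of finite rank, and by Chen, Gu and Luo
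\cite{CGL} in general. Chu \cite{Chu} obtained (iii) with the Bergman kernel in
place of the Szeg\H o kernel; see \cite{LS} for recent work on vector-valued
sub-Bergman spaces. Extreme multipliers of the Drury-Arveson space were studied
by Jury and Martin \cite{JM} and by Hartz \cite{Hartz}.

A common framework for these results is due to Aleman and Dahlin \cite{AD}.
Let $k$ be a reproducing kernel on a set $\cX$, let $b$ be a contractive row
multiplier of $\Hk$, and let $\Hk(b)$ be the space with kernel
$k(x,y)(1-b(x)b(y)^*)$. Put $\Delta=(I-M_b^*M_b)^{1/2}$ and
\[
	\|g\|_\Delta^2=\|\Delta g\|^2=\|g\|^2-\|bg\|^2 .
\]
For injective $\Delta$ they construct a model of $\Hk(b)$ from the completion
$\cL_\Delta$ in this norm. They deduce \cite[Theorem 6]{AD} that the kernels
$k_y$ span a dense subspace of $\Hk(b)$ under two assumptions:
\begin{enumerate}[label=(A\arabic*)]
\item point evaluations are continuous on $\cL_\Delta$,
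\item if $g\in\cL_\Delta$ and $bg\in\Hk$, then $g\in\Hk\otimes\ell^2$.
\end{enumerate}
Their main examples are the spaces $\Hbeta$ with kernel
$(1-\la z,w\ra)^{-\beta}$ on the unit ball $\Bd$ of $\bC^d$, for which they
obtain the density of polynomials in the Bergman range $\beta>d$. Assumption
(A1) holds as soon as there is a zero-free multiplier $a$ with
\begin{equation}\label{mate}
	M_a^*M_a+M_b^*M_b\le I,
\end{equation}
and it is left open in \cite[Remark 1]{AD} whether this also implies (A2).

In the present paper we replace these assumptions by a necessary and
sufficient condition, valid for all $k$ and $b$ (Theorem \ref{criterion}). It
yields new density results on the ball (Theorem \ref{positive}). The
polynomials are dense in $\Hbeta(b)$, for any $\beta>0$, if $\|b(0)\|<1$ and
$b$ is contractive on some $\cH_\gamma$ with $\gamma<\beta$; the result of
\cite{AD} is the case $\gamma=d$. They are also dense in the Hardy case
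$\beta=d$ if $\log(1-\|b\|^2)$ is integrable on the sphere.

Our main result, Theorem \ref{main}, determines for all $\beta>1$ and all $d$
what remains of Sarason's density theorem in $\Hbeta(b)$:
\begin{enumerate}[label=\arabic*)]
\item the implication (i)$\,\Rightarrow\,$(iii) holds if and only if
$\beta\ge d$,
\item the implication (ii)$\,\Rightarrow\,$(iii) holds if and only if
$\beta>d$.
\end{enumerate}
Most of the work concerns the range $1<\beta<d$. There we construct a
non-extreme multiplier $b$ of arbitrarily small supremum norm which satisfies
\eqref{mate} with $a=c(1-z_1)^A$, and for which the polynomials belong to
$\Hbeta(b)$ but are not dense. So \eqref{mate} does not imply (A2), even for
the standard kernels. The classification does not address the complete Pick
range $\beta\le1$, where our construction does not apply.

Finally we consider the spaces $\Hbeta(b,m)$ of Gu, Hwang, Lee and Park
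\cite{GHLP}, in which the factor $1-bb^*$ is raised to the power $m$.
Polynomial approximation is proved in \cite{AD} for $\beta>md$, and for $d=1$,
$\beta=m$ when $b$ is non-extreme. Question 1 of \cite{AD} asks whether for
$d=1$ and $\beta=m>1$ there is an extreme $b$ such that the space contains the
polynomials, and whether they are dense. Theorem \ref{higher} shows that
containment and density both hold for a class of symbols that includes inner
functions.

The plan is as follows. Section 2 fixes notation and Section 3 contains the
general criterion. In Section 4 we prove the density results on the ball and
state the classification. The two constructions needed for it are carried out
in Sections 5 and 6. Section 7 deals with spaces of higher order.

\section{Preliminaries}

\subsection{Kernels and multipliers}
We write $k\gg0$ if $k$ is positive semi-definite, and $k_y=k(\cdot,y)$. If
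$Ck-l\gg0$ for two kernels $k,l$, then $\cH_l\subset\Hk$. If $f\in\Hk$ and
$g\in\cH_l$, then $fg\in\cH_{kl}$, and an algebra of functions which is dense in
both $\Hk$ and $\cH_l$ is dense in $\cH_{kl}$; see
\cite[Proposition 3 and Corollary 1]{AD}.

A \emph{contractive row multiplier} of $\Hk$ is a multiplier $b$ from
$\Hk\otimes\cE$ to $\Hk$ with $\|M_b\|\le1$, where $\cE$ is a separable Hilbert
space. It is \emph{scalar} if $\cE=\bC$. The space $\Hk(b)$ is the range of
$(I-M_bM_b^*)^{1/2}$ with the range norm.

\subsection{The standard spaces on the unit ball}
Let $\bS$ be the unit sphere of $\bC^d$ and $\sigma$ its normalized surface
measure. Put $s(z,w)=(1-\la z,w\ra)^{-1}$. For $\beta>0$ the monomials form an
orthogonal basis of $\Hbeta=\cH_{s^\beta}$, and
\begin{equation}\label{monomials}
	\|z^\alpha\|_\beta^2=\frac{\alpha!}{(\beta)_{|\alpha|}},\qquad
	(\beta)_n=\beta(\beta+1)\cdots(\beta+n-1).
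\end{equation}
The space $\cH_d$ is the Hardy space, with $\|f\|_d^2=\int_\bS|f|^2d\sigma$. For
$\beta\ge d$ we have $\Mult(\Hbeta)=H^\infty$ isometrically. For $\beta<d$ the
inclusion $\Hbeta\subset\cH_d$ is contractive and compact.

\begin{lemma}\label{calkin}
Let $\beta>0$.
\begin{enumerate}[label=(\roman*)]
\item For polynomials $\theta,p$ there is a compact operator $K$ on $\Hbeta$
with
\[
	\|M_{\theta p}^*f\|\le\|p\|_\infty\|\theta f\|+\|Kf\|,\quad f\in\Hbeta.
\]
\item If $p_j$ are polynomials with $\|p_j\|_\infty\to0$ and
$\sup_j\|M_{p_j}\|<\infty$, then $\|KM_{p_j}\|\to0$ for every compact $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It is a standard consequence of \eqref{monomials} that the commutators
$[M_{z_i}^*,M_{z_j}]$ and the operator $I-\sum_iM_{z_i}^*M_{z_i}$ are compact.
Thus $M_{z_1},\dots,M_{z_d}$ give commuting normal elements of the Calkin
algebra with joint spectrum in $\bS$. The image there of
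$\|p\|_\infty^2M_\theta^*M_\theta-M_{\theta p}M_{\theta p}^*$ is positive, so
the negative part of this operator is compact. Let $K$ be its square root.

(ii) Testing on reproducing kernels shows that $M_{p_j}^*\to0$ strongly. Hence
$\|M_{p_j}^*K^*\|\to0$.
\end{proof}

\section{Approximation by kernels}

\subsection{The model for an arbitrary symbol}
Let $b$ be a contractive row multiplier of $\Hk$. Let $\cL_\Delta$ be the
completion of $(\Hk\otimes\cE)/\ker\Delta$ in the norm $\|\cdot\|_\Delta$, and
write $[g]$ for the class of $g$. The map $\iota g=(bg,[g])$ is an isometry
from $\Hk\otimes\cE$ into $\Hk\oplus\cL_\Delta$. Denote its range by $\cM$. The
following is the model of \cite[Theorem 5]{AD}, which goes back to \cite{AM}.
We include a proof to show that the injectivity of $\Delta$ is not needed.

\begin{proposition}\label{model}
The map $J(f,G)=f$ is unitary from $\cM^\perp$ onto $\Hk(b)$.
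\end{proposition}
\begin{proof}
If $(0,G)\perp\cM$, then $G$ is orthogonal to all $[g]$, so $G=0$. Thus $J$ is
injective. Let $\pi$ be the projection of $\Hk\oplus\cL_\Delta$ onto $\Hk$. As
an operator into $\Hk$, $J$ satisfies
$JJ^*=\pi(I-\iota\iota^*)\pi^*=I-M_bM_b^*$. Hence $J$ and $(I-M_bM_b^*)^{1/2}$
have the same range and define the same range norm.
\end{proof}

\subsection{A necessary and sufficient condition}
A pair $(k_y,l_y)$ belongs to $\cM^\perp$ precisely when
\begin{equation}\label{ly}
	\la[g],l_y\ra_{\cL_\Delta}=-b(y)g(y),\quad g\in\Hk\otimes\cE.
\end{equation}
Therefore, as in \cite{AD}, $k_y\in\Hk(b)$ if and only if
$|b(y)g(y)|\le c_y\|g\|_\Delta$ for some $c_y$ and all $g$. With the least such
constant,
\begin{equation}\label{kernelnorm}
	\|k_y\|_{\Hk(b)}^2=k(y,y)+c_y^2.
\end{equation}
When this holds for all $y$ we put
\[
	\cN=\{(k_y,l_y):y\in\cX\}^\perp\subset\Hk\oplus\cL_\Delta .
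\]
Then $\cM\subset\cN$. By \eqref{ly}, if $f\in\Hk$ and $[g_n]\to G$ weakly, then
\begin{equation}\label{N}
	(f,G)\in\cN\iff bg_n\to f\text{ pointwise on }\cX.
\end{equation}

\begin{theorem}\label{criterion}
Let $b$ be a contractive row multiplier of $\Hk$ such that $k_y\in\Hk(b)$ for
all $y\in\cX$. The orthogonal complement of these kernels in $\Hk(b)$ is
$J(\cN\ominus\cM)$, and the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Span\{k_y:y\in\cX\}$ is dense in $\Hk(b)$,
\item $\cN=\cM$,
\item whenever $g_n\in\Hk\otimes\cE$, $\sup_n\|g_n\|_\Delta<\infty$ and $bg_n$
converges pointwise to some $f\in\Hk$, there is $g\in\Hk\otimes\cE$ with $bg=f$
and $\|g\|_\Delta\le\liminf_n\|g_n\|_\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $J^{-1}k_y=(k_y,l_y)$, the first assertion and the equivalence of (i) and
(ii) follow from Proposition \ref{model}.

Assume (ii) and let $g_n,f$ be as in (iii). A subsequence of $([g_n])$ converges
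weakly to some $G$ with $\|G\|\le\liminf\|g_n\|_\Delta$. By \eqref{N},
$(f,G)\in\cN=\cM$, that is, $(f,G)=(bg,[g])$ for some $g$.

Assume (iii), let $(f,G)\in\cN$, and choose $g_n$ with $[g_n]\to G$ in norm. By
\eqref{N}, $bg_n\to f$ pointwise. For fixed $j$, apply (iii) to the sequence
$(g_n-g_j)_n$. We get $u_j$ with $b(g_j+u_j)=f$ and
$\|u_j\|_\Delta\le\|G-[g_j]\|$. Then $\iota(g_j+u_j)\to(f,G)$, and so
$(f,G)\in\cM$.
\end{proof}

\begin{remark}\label{A2}
Under (A1), the equality $\cN=\cM$ is a restatement of (A2). Thus Theorem
\ref{criterion} contains \cite[Theorem 6]{AD}, and it shows that in the
presence of (A1) the assumption (A2) is also necessary.
\end{remark}

\section{Approximation by polynomials on the unit ball}

\subsection{Sufficient conditions}
We begin with the passage from kernels to polynomials.

\begin{lemma}\label{kerpol}
Let $b$ be a contractive row multiplier of $\Hbeta$, and assume that for each
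$r<1$ there is $C_r$ with
\begin{equation}\label{local}
	\sup_{|z|\le r}\|g(z)\|\le C_r\|g\|_\Delta,\quad g\in\Hbeta\otimes\cE.
\end{equation}
Then $\Hbeta(b)$ contains the kernels $s^\beta_w$ and the polynomials, and the
two families have the same closed span.
\end{lemma}
\begin{proof}
By \eqref{kernelnorm}, $w\mapsto s^\beta_{\overline w}$ is a locally bounded map
into $\Hbeta(b)$. Its inner products with the reproducing kernels of
$\Hbeta(b)$ are analytic, so the map is analytic. Its Taylor coefficients are
nonzero multiples of the monomials, and they have the same closed span as its
values.
\end{proof}

The proof of the next theorem adapts the use of Fatou's lemma in
\cite[Theorem 7]{AD}. For $d=1$, part (ii) is \cite[Theorem A]{CGL}.

\begin{theorem}\label{positive}
The polynomials form a dense subset of $\Hbeta(b)$ in each of the following
cases:
\begin{enumerate}[label=(\roman*)]
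\item $b$ is a contractive row multiplier of $\cH_\gamma$ for some
$0<\gamma<\beta$, and $\|b(0)\|<1$,
\item $\beta=d$, and $b$ is a contractive row multiplier of $\cH_d$ with
$\log(1-\|b\|^2)\in L^1(\sigma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $g_r(z)=g(rz)$, and let $\nu$ be the probability measure on $(0,1)$
proportional to $r^{2\gamma-1}(1-r^2)^{\beta-\gamma-1}dr$. Since
$\int r^{2n}d\nu=(\gamma)_n/(\beta)_n$, every analytic $g$ satisfies
\begin{equation}\label{dilation}
	\|g\|_\beta^2=\int_0^1\|g_r\|_\gamma^2\,d\nu(r).
\end{equation}
For $|\lambda|=1$ the function $z\mapsto b(\lambda z)$ is a contractive
multiplier of $\cH_\gamma$. By taking Poisson integrals, the same holds for
$|\lambda|<1$. The Schwarz-Pick lemma, applied to the matrix coefficients of
this analytic family of operators, shows that the multiplier norm of $b_r$ on
$\cH_\gamma$ is at most $t_r=(r+\|b(0)\|)/(1+r\|b(0)\|)<1$. Hence
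\[
	\|g\|_\Delta^2=\int_0^1\big(\|g_r\|_\gamma^2-\|b_rg_r\|_\gamma^2\big)d\nu(r)
	\ge\int_0^1(1-t_r^2)\|g_r\|_\gamma^2\,d\nu(r).
\]
As $\|g_r\|_\gamma$ increases with $r$, we get
$\|g_r\|_\gamma\le C_r\|g\|_\Delta$ for each $r<1$, and \eqref{local} follows.

Let $g_n,f$ be as in Theorem \ref{criterion} (iii). After passing to a
subsequence, $\|g_n\|_\Delta$ tends to the lower limit $L$ of the original
sequence, and there is an analytic $g$ such that $(g_n)_r\to g_r$ weakly in
$\cH_\gamma\otimes\cE$ for all $r<1$. In particular $bg=f$. A bounded positive
quadratic form is weakly lower semicontinuous, so Fatou's lemma gives
\[
	\int_0^1\big(\|g_r\|_\gamma^2-\|f_r\|_\gamma^2\big)d\nu(r)\le L^2.
\]
By \eqref{dilation}, $g\in\Hbeta\otimes\cE$ and $\|g\|_\Delta\le L$. Now apply
Theorem \ref{criterion} and Lemma \ref{kerpol}.

(ii) Put $\omega=1-\|b\|^2$ on $\bS$. Then
\[
	\|g\|_\Delta^2=\int_\bS(\|g\|^2-|bg|^2)\,d\sigma
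	\ge\int_\bS\|g\|^2\omega\,d\sigma.
\]
If $P[\cdot]$ denotes the Poisson integral, subharmonicity and Jensen's
inequality give $\log\|g\|^2\le\log P[\|g\|^2\omega]-P[\log\omega]$ in $\Bd$.
This implies \eqref{local}.

Let $(f,G)\in\cN$, and choose $g_n$ with $[g_n]\to G$ and
$\sum_n\|g_{n+1}-g_n\|_\Delta<\infty$. Then $g_n$ converges locally uniformly in
$\Bd$ to an analytic $g$ with $bg=f$, and a.e.\ on $\bS$ to a function $g^*$. We
use integration by slices. For a.e.\ $\zeta\in\bS$ there is an outer function
$O_\zeta$ in $\bD$ with $|O_\zeta(\lambda)|^2=\omega(\lambda\zeta)$ a.e.\ on the
circle, and $O_\zeta(\lambda)g_n(\lambda\zeta)$ converges in
$H^2(\bD)\otimes\cE$. So $\lambda\mapsto g(\lambda\zeta)$ is in the Smirnov
class and has boundary values $g^*(\lambda\zeta)$. Consequently $bg^*=f$ a.e.,
and by Fatou's lemma
\[
	\int_\bS\|g^*\|^2d\sigma\le\|G\|^2+\|f\|_d^2.
\]
Smirnov's maximum principle on the slices now gives $g\in\cH_d\otimes\cE$. By
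Fatou's lemma again, $\|g-g_j\|_\Delta\le\lim_n\|g_n-g_j\|_\Delta$, so $[g]=G$.
Thus $\cN=\cM$, and we conclude as before.
\end{proof}

\subsection{The exact range}
We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge1$ and $\beta>1$, and let $b$ range over the closed unit ball of
$\Mult(\Hbeta)$.
\begin{enumerate}[label=(\roman*)]
\item The polynomials form a dense subset of $\Hbeta(b)$ for every non-extreme
$b$ if and only if $\beta\ge d$.
\item The polynomials are dense in every $\Hbeta(b)$ that contains them if and
only if $\beta>d$.
\end{enumerate}
\end{theorem}

It rests on the following two theorems, proved in Sections 5 and 6.

\begin{theorem}\label{besov}
Let $1<\beta<d$ and $\eps>0$, and let $A\ge3(\beta+1)$ be an integer. There is a
non-extreme point $b$ of the unit ball of $\Mult(\Hbeta)$, continuous on
$\overline{\Bd}$ and with $\|b\|_\infty\le\eps$, such that:
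\begin{enumerate}[label=(\roman*)]
\item $M_a^*M_a+M_b^*M_b\le I$ for $a(z)=c(1-z_1)^A$ and some $c>0$,
\item the polynomials and the kernels $s_w^\beta$ belong to $\Hbeta(b)$, but
their span is not dense.
\end{enumerate}
In particular, (A1) holds and (A2) fails.
\end{theorem}

\begin{theorem}\label{hardy}
Let $d\ge2$. There is $b$ in the unit ball of $H^\infty(\Bd)$ such that
$\cH_d(b)$ contains the polynomials and the kernels $s_w^d$, but their span is
not dense.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from Theorems \ref{besov} and \ref{hardy}. If $\beta>d$, then
either hypothesis on $b$ excludes the unimodular constants, and Theorem
\ref{positive} (i) applies with $\gamma=d$. If $\beta=d$ and $b$ is non-extreme,
then $\|b\pm a\|_\infty\le1$ for some nonzero $a\in H^\infty$. Hence
$|a|^2\le1-|b|^2$. Since $\log|a|\in L^1(\sigma)$, Theorem \ref{positive} (ii)
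applies.
\end{proof}

\section{The range $1<\beta<d$}
We shall violate condition (iii) of Theorem \ref{criterion} with a sequence that
converges pointwise to $(1-z_1)^{-\beta}$. In \S5.1 we show that $\|bf\|^2$ can
be made to approximate $\int|f|^2Wd\sigma$ for a prescribed weight $W$. The
weight is obtained from a construction in one variable, given in \S5.2.

\subsection{Multipliers with a prescribed defect}
In this subsection $0<\beta<d$, and $\|\cdot\|$ is the norm of $\Hbeta$. For
$\phi\in L^\infty(\sigma)$, let $X_\phi$ be the compact operator on $\Hbeta$
with
\[
	\la X_\phi f,f\ra=\int_\bS|f|^2\phi\,d\sigma.
\]
We use the theorem of Ryll and Wojtaszczyk \cite{RW}: there are $c_d>0$ and
homogeneous polynomials $P_N$ of degree $N=1,2,\dots$ with
$\|P_N\|_\infty\le1$ and $\|P_N\|_d\ge c_d$. Lacunary sums of such polynomials
are a classical tool in the ball, see \cite{Rudin}.

\begin{lemma}\label{RWlemma}
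There are polynomials $p_j$ with $\|p_j\|_\infty\to0$ such that
$M_{p_j}^*M_{p_j}\to X_1$ in norm.
\end{lemma}
\begin{proof}
Let $\cC$ be the set of all norm limits of sequences $M_{p_j}^*M_{p_j}$, where
the $p_j$ are polynomials with $\|p_j\|_\infty\to0$. It is closed, and it is
invariant under multiplication by positive numbers and under unitary changes of
variables. It is also closed under addition. Indeed, if $(p_i)$ and $(q_j)$
correspond to $X$ and $Y$, then Lemma \ref{calkin} with $\theta=1$ gives
\[
	\limsup_{j\to\infty}\|M_{p_i}^*M_{q_j}\|\le\|p_i\|_\infty\|Y\|^{1/2}.
\]
So $(p_i+q_{j(i)})$ corresponds to $X+Y$ if $j(i)$ grows fast enough.

Let $\tau_n=(d)_n/(\beta)_n\asymp(n+1)^{d-\beta}$ and $q_N=\tau_N^{-1/2}P_N$.
Along a subsequence, $|P_N|^2$ converges weak-$*$ to some
$\phi\in L^\infty(\sigma)$ with $0\le\phi\le1$ and $\int\phi\,d\sigma\ge c_d^2$.
This function is invariant under $\zeta\mapsto e^{it}\zeta$. Thus the space of
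homogeneous polynomials of degree $n$ reduces both $X_\phi$ and
$M_{q_N}^*M_{q_N}$. For $f$ in this space,
\[
	\|f\|^2=\tau_n\|f\|_d^2,\qquad
	\|q_Nf\|^2=\frac{\tau_{N+n}}{\tau_N}\int_\bS|f|^2|P_N|^2d\sigma.
\]
For fixed $n$, the $n$-th block of $M_{q_N}^*M_{q_N}$ therefore converges along
the subsequence to that of $X_\phi$. The norms of these two blocks are at most
\[
	\frac{\tau_{N+n}}{\tau_N\tau_n}\le C\Big(\frac1{n+1}+\frac1N\Big)^{d-\beta}
	\qquad\text{and}\qquad\frac1{\tau_n},
\]
respectively. Hence the operators converge in norm, and $X_\phi\in\cC$.

Since $X_\phi$ is compact, $U\mapsto X_{\phi\circ U}$ is norm continuous on the
unitary group. Its Haar integral belongs to the closed convex cone $\cC$, and it
equals $(\int\phi\,d\sigma)X_1$.
\end{proof}

\begin{lemma}\label{squares}
If $\Phi:\bS\to(0,\infty)$ is lower semicontinuous, then there are polynomials
$\psi_n$ with $\Phi=\sum_{n\ge1}|\psi_n|^2$ pointwise on $\bS$.
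\end{lemma}
\begin{proof}
After normalization, the functions $|1+\la z,\zeta\ra|^{2n}$ form an approximate
identity on $\bS$. Passing to Riemann sums, we see that every positive
continuous function is a uniform limit of finite sums of squared moduli of
polynomials. Choose continuous functions $0<\Phi_1<\Phi_2<\cdots$ which converge
pointwise to $\Phi$. Then choose such finite sums $Q_n$ inductively, with
$\Phi_n-1/n<Q_1+\dots+Q_n<\Phi_n$.
\end{proof}

The form $\|f\|^2-\int|f|^2Wd\sigma$ that we need will not be bounded below by
a positive multiple of $\|f\|^2$. It is therefore essential that the error in
the next result is measured in a weaker norm.

\begin{proposition}\label{realize}
Let $W:\bS\to[0,\infty)$ be lower semicontinuous, with
$\int|f|^2Wd\sigma\le\|f\|^2$ for $f\in\Hbeta$. Let $\theta$ be a nonzero
polynomial and $\eps>0$. Then there are a constant $C$ and
$b\in\Mult(\Hbeta)$, continuous on $\overline{\Bd}$ and with
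$\|b\|_\infty\le\eps$, such that for all $f\in\Hbeta$,
\begin{equation}\label{realized}
	\Big|\|bf\|^2-\int_\bS|f|^2Wd\sigma\Big|\le\eps\|\theta f\|^2,\qquad
	|\la bf,\theta^2f\ra|\le C\|\theta f\|^2.
\end{equation}
\end{proposition}
\begin{proof}
Fix $0<\eta\le1$. Apply Lemma \ref{squares} to $\eta+W/|\theta|^4$, defined to
be $\eta$ at the zeros of $\theta$. This gives polynomials $\psi_n$ with
\begin{equation}\label{Wsum}
	\sum_{n\ge1}|\theta^2\psi_n|^2=W+\eta|\theta|^4\quad\text{a.e.\ on }\bS.
\end{equation}
Let $p_j$ be as in Lemma \ref{RWlemma}. Put $q_0=1$ and $q_n=\psi_np_{j(n)}$ for
$n\ge1$, with indices $j(n)$ to be chosen. Let $b_n=\theta^2q_n$, and let $K_n$
be the operator of Lemma \ref{calkin} (i) for the pair $\theta,q_n$. Note that
$b_nf=M_{p_{j(n)}}M_{\theta\psi_n}(\theta f)$ for $n\ge1$. By Lemma
\ref{RWlemma} and Lemma \ref{calkin} (ii) we can choose the $j(n)$ inductively
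so that, for $n\ge1$ and all $f$,
\begin{align*}
	\|q_n\|_\infty&\le\eta2^{-n},\\
	\big|\|b_nf\|^2-\|\theta^2\psi_nf\|_d^2\big|&\le\eta2^{-n}\|\theta f\|^2,\\
	\|K_m(b_nf)\|&\le\eta2^{-n}\|\theta f\|,\qquad0\le m<n.
\end{align*}
Let $B_{m,N}=\sum_{m<n\le N}b_n$ and
$\Gamma_N=\max_{0\le m\le N}\|M_{B_{m,N}}\|$. For $0\le m\le N$, Lemma
\ref{calkin} (i) gives
\begin{equation}\label{cross}
\begin{split}
	|\la B_{m,N}f,b_mf\ra|&=|\la M_{\theta q_m}^*(B_{m,N}f),\theta f\ra|\\
	&\le\big(\|q_m\|_\infty\Gamma_N+\eta2^{-m}\big)\|\theta f\|^2.
\end{split}
\end{equation}
Since
$\|B_{l,N}f\|^2=\sum_{l<m\le N}\big(\|b_mf\|^2+2\re\la B_{m,N}f,b_mf\ra\big)$,
we obtain
\begin{equation}\label{partial}
	\Big|\|B_{l,N}f\|^2-\sum_{l<m\le N}\|\theta^2\psi_mf\|_d^2\Big|
	\le\eta2^{-l}(2\Gamma_N+3)\|\theta f\|^2 .
\end{equation}
Together with \eqref{Wsum} this shows that
\[
	\Gamma_N^2\le1+\|\theta\|_\infty^4+(2\Gamma_N+3)\|M_\theta\|^2.
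\]
So $\Gamma_N\le\Gamma$, with $\Gamma$ independent of $N$ and $\eta$.

The series $b=\sum_{n\ge1}b_n$ converges uniformly on $\overline{\Bd}$, and
$\|b\|_\infty\le\eta\|\theta\|_\infty^2$. By \eqref{partial}, $(B_{0,N}f)$ is a
Cauchy sequence in $\Hbeta$, and its limit must be $bf$. Taking $l=0$ and
letting $N\to\infty$ we get
\[
	\Big|\|bf\|^2-\int_\bS|f|^2Wd\sigma\Big|
	\le\eta\big(2\Gamma+3+\|\theta\|_\infty^2\big)\|\theta f\|^2.
\]
It remains to take $\eta$ small. The second inequality in \eqref{realized} is
the limit of \eqref{cross} with $m=0$.
\end{proof}

\subsection{A weight on the unit disc}
In this subsection we fix $\beta>1$, $\Lambda>1$ and an integer
$A\ge3(\beta+1)$. We work in the Bergman space $L^2_a(\mu)$, where $\mu$ is the
probability measure on $\bD$ with density
$\frac{\beta-1}{\pi}(1-|z|^2)^{\beta-2}$. Its kernel is
$k_w(z)=(1-\overline wz)^{-\beta}$. Put
\[
	h(z)=(1-z)^{-\beta},\qquad\theta(z)=(1-z)^A,
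\]
and note that $h\notin L_a^2(\mu)$. For a bounded real function $V$, let $T_V$
be the Toeplitz operator, $\la T_Vf,f\ra=\int|f|^2Vd\mu$. Let $P_v$ be the
orthogonal projection onto $\bC v$, and let
\[
	E_w=\Span\Big\{k_w,\frac{zk_w}{1-\overline wz}\Big\}.
\]
This is the orthogonal complement of the functions with a double zero at $w$.
We first show that any nonzero vector in $E_w$ is the top eigenvector of a
Toeplitz operator with a positive localized symbol, with a uniform spectral gap.

\begin{lemma}\label{bump}
There are $r,\delta\in(0,1)$ with the following property. For $w\in\bD$,
$0\ne v\in E_w$ and $1-\delta\le\lambda\le1$ there is a lower semicontinuous
$V:\bD\to[0,\Lambda]$, vanishing outside the pseudohyperbolic disc with center
$w$ and radius $r$, such that
\[
	T_V=\lambda P_v+R,\qquad Rv=0,\qquad0\le R\le(1-\delta)I.
\]
\end{lemma}
\begin{proof}
Let $\phi_w(z)=(w-z)/(1-\overline wz)$. The unitary operator
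$f\mapsto(f\circ\phi_w)k_w/\|k_w\|$ maps $E_0$ onto $E_w$ and transforms $T_V$
into $T_{V\circ\phi_w}$. So we may assume that $w=0$, where
$E_0=\Span\{1,z\}$.

Since $\beta>1$, there are $0<x<y<1$ with $x(1-x)^{\beta-1}=y(1-y)^{\beta-1}$
such that the annulus $\Omega=\{x<|z|^2<y\}$ satisfies $\mu(\Omega)>1/\Lambda$.
Let $r=\sqrt y$. The monomial $z^n$ is an eigenvector of $T_{1_\Omega}$ with
eigenvalue
\[
	t_n=\frac{(\beta-1)(\beta)_n}{n!}\int_x^yt^n(1-t)^{\beta-2}dt.
\]
Differentiation of $t^{n+1}(1-t)^{\beta-1}$ shows that
\[
	t_n-t_{n+1}=\frac{(\beta-1)(\beta)_n}{(n+1)!}\,y(1-y)^{\beta-1}(y^n-x^n).
\]
Thus $\mu(\Omega)=t_0=t_1>t_2>\cdots$. For $V_0=1_\Omega/\mu(\Omega)$, the
operator $T_{V_0}$ is the identity on $E_0$ and has norm $t_2/t_0<1$ on
$E_0^\perp$.

Let $m_j=\int_\Omega|z|^{2j}d\mu$, and consider the symbols
\[
	U=1_\Omega\cdot\big(p+q|z|^2+(m_2|z|^2-m_3)\re(\xi z)\big),
	\qquad p,q\in\bR,\ \xi\in\bC.
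\]
The matrix of $T_U$ in the monomial basis is tridiagonal, and
$\la T_Uz,z^2\ra=0$. So $E_0$ reduces $T_U$. Moreover,
\[
	\la T_U1,1\ra=pm_0+qm_1,\quad\la T_Uz,z\ra=pm_1+qm_2,\quad
	\la T_U1,z\ra=\tfrac\xi2(m_2^2-m_1m_3).
\]
By the strict Cauchy-Schwarz inequality, $m_1^2<m_0m_2$ and $m_2^2<m_1m_3$.
Hence $(p,q,\xi)\mapsto T_U|E_0$ is a real-linear bijection onto the
self-adjoint operators on $E_0$. Choose $U$ so that
\[
	T_U=-(1-\lambda)P_v-\delta(I-P_v)\quad\text{on }E_0.
\]
Then $\|U\|_\infty\le C\delta$, where $C$ depends only on $\beta$ and $\Omega$.
If $\delta$ is small enough, $V=V_0+U$ satisfies $0<V\le\Lambda$ on $\Omega$,
and $t_2/t_0+C\delta\le1-\delta$. This $V$ has the required properties.
\end{proof}

\begin{proposition}\label{weight}
There are a lower semicontinuous $V:\bD\to[0,\Lambda]$, a constant $c_0>0$ and
functions $v_n\in L_a^2(\mu)$ such that:
\begin{enumerate}[label=(\roman*)]
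\item $\int|f|^2Vd\mu+c_0\|\theta f\|^2\le\|f\|^2$ for all $f\in L^2_a(\mu)$,
\item $\int|h|^2Vd\mu<\infty$,
\item $v_n\to h$ pointwise, $\sup_n\|\theta v_n\|<\infty$, and
$\|v_n\|^2-\int|v_n|^2Vd\mu\le2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the building blocks.} For small $\rho>0$ let
$w=(1-\rho^3)e^{i\rho}$, so that $w\to1$ tangentially as $\rho\to0$. Define
$v_\rho\in E_w$ by
\[
	v_\rho=k_w+\alpha\frac{zk_w}{1-\overline wz},\qquad
	\alpha=-(1-\overline w)\big(1+(1-\overline w)^\beta\big).
\]
The coefficient $\alpha$ is chosen so that $v_\rho(1)=-1$. Since
$\alpha=O(\rho)$, we have $v_\rho\to h$ locally uniformly in $\bD$, and hence
$\|v_\rho\|\to\infty$. If $u$ is analytic near $\overline\bD$, then
\begin{equation}\label{boundaryvalue}
	\la u,v_\rho\ra=u(w)+\overline\alpha\,u'(w)/\beta\to u(1).
\end{equation}
For $z\in\bD$ we have $\rho^3\le|1-\overline wz|\le2$, so that
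\[
	|1-z|\le|1-\overline wz|+2\rho\le4|1-\overline wz|^{1/3}.
\]
As $A\ge3(\beta+1)$, the functions $\theta v_\rho$ are uniformly bounded.
Therefore $\|\theta(v_\rho-h)\|\to0$.

Let $D_\rho=\|v_\rho\|^2+2$. For small $\rho$, Lemma \ref{bump} applies to
$v_\rho$ with $\lambda=\|v_\rho\|^2/D_\rho$. It gives $V_\rho$ and $R_\rho$ with
$R_\rho v_\rho=0$, $0\le R_\rho\le(1-\delta)I$ and
\begin{equation}\label{split}
	\int|f|^2V_\rho\,d\mu=\frac{|\la f,v_\rho\ra|^2}{D_\rho}+\la R_\rho f,f\ra.
\end{equation}
The support of $V_\rho$ is a compact subset of $\bD$ of $\mu$-measure
$O(\rho^{3\beta})$, and $|1-z|\asymp\rho$ on it. Consequently
\[
	\int(1+|h|^2)V_\rho\,d\mu=O(\rho^\beta).
\]
Also, since $0\le R_\rho\le T_{V_\rho}$, the operator $R_\rho$ is compact, and
$R_\rho^{1/2}\to0$ strongly.

\emph{Step 2: the choice of a sequence.} Fix $\eta>0$ with
$\eta+12\eta^2/\delta\le1$. We choose $\rho_n\downarrow0$ inductively. Write
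$v_n,V_n,R_n,D_n$ for the corresponding objects, and put
$\|f\|_{(n)}^2=\int|f|^2V_nd\mu$. We require that the supports of the $V_n$ are
disjoint, and that for all $m,n\ge1$ with $m\ne n$,
\begin{gather}
	|\la v_m,v_n\ra+1|\le\eta2^{-m-n},\qquad
	\|v_m-h\|_{(n)}\le\eta2^{-m-n},\label{c1}\\
	\|h\|_{(n)}\le\eta2^{-n-1},\qquad\|\theta(v_n-h)\|\le2^{-n},\label{c2}\\
	\|R_1+\dots+R_n\|<1-\delta/2.\label{c3}
\end{gather}
Once $\rho_1,\dots,\rho_{n-1}$ are fixed, the conditions whose largest index is
$n$ hold for all small $\rho_n$. For the first inequality in \eqref{c1} use
\eqref{boundaryvalue} and $v_m(1)=-1$. For \eqref{c3} use the inequality
\[
	\|X+R\|\le\max(\|X\|,\|R\|)+\|R^{1/2}X^{1/2}\|,\qquad X,R\ge0,
\]
with $R=R_n$ and the compact operator $X=R_1+\dots+R_{n-1}$. The other conditions
follow directly from Step 1.

Put $V=\sum_nV_n$. Then (ii) follows from \eqref{c2}. By \eqref{split},
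\[
	\|v_n\|^2-\int|v_n|^2Vd\mu\le\|v_n\|^2-\frac{\|v_n\|^4}{\|v_n\|^2+2}\le2,
\]
and together with \eqref{c2} this gives (iii).

\emph{Step 3: proof of (i).} We argue by duality, as in the Birman-Schwinger
principle. Let $(x_n)$ be a finitely supported sequence, and put
\[
	u=\sum_nx_nv_n,\qquad\Sigma=\sum_nx_n,\qquad Q=|\Sigma|^2+\sum_n|x_n|^2.
\]
Since $\sum_{m\ne n}x_m\overline{x_n}=|\Sigma|^2-\sum_n|x_n|^2$, the first
inequality in \eqref{c1} gives
\begin{equation}\label{gram}
	\|u\|^2\le\sum_nD_n|x_n|^2-(1-\eta)Q.
\end{equation}
Next, $u-x_nv_n=(\Sigma-x_n)h+\sum_{m\ne n}x_m(v_m-h)$. Using $R_nv_n=0$,
\eqref{split}, \eqref{c1} and \eqref{c2}, we find
\[
	\la R_nu,u\ra^{1/2}\le\|u-x_nv_n\|_{(n)}\le2\eta2^{-n}Q^{1/2}.
\]
Hence $\sum_n\la R_nu,u\ra\le2\eta^2Q$. By \eqref{c2} we also have
$\|\theta u\|\le(\|\theta h\|+1)Q^{1/2}$. In view of \eqref{c3}, we can fix
$c_0>0$, independent of $(x_n)$, such that the positive operator
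\[
	Y=\sum_nR_n+c_0M_\theta^*M_\theta
\]
satisfies $\|Y\|\le1-\delta/4$ and $\la Yu,u\ra\le3\eta^2Q$. Then
$(I-Y)^{-1}\le I+4Y/\delta$. By \eqref{gram} and the choice of $\eta$,
\[
	\la(I-Y)^{-1}u,u\ra\le\sum_nD_n|x_n|^2.
\]
For $f\in L_a^2(\mu)$ the Cauchy-Schwarz inequality now gives
\[
	\Big|\sum_n\overline{x_n}\la f,v_n\ra\Big|^2=|\la f,u\ra|^2
	\le\la(I-Y)f,f\ra\sum_nD_n|x_n|^2.
\]
As $(x_n)$ is arbitrary, $\sum_n|\la f,v_n\ra|^2/D_n\le\la(I-Y)f,f\ra$. By
\eqref{split}, this is (i).
\end{proof}

\subsection{Proof of Theorem \ref{besov}}
Since $1<\beta<d$, the number $\kappa=(\beta-1)/(d-1)$ lies in $(0,1)$. Choose
$\Lambda>1$ with $\kappa\Lambda<1$, and let $V,c_0,v_n$ be given by Proposition
\ref{weight}. We regard functions on $\bD$ as functions of $z_1$. By
\eqref{monomials} this embeds $L_a^2(\mu)$ isometrically in $\Hbeta$. Define a
lower semicontinuous function on $\bS$ by
\[
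	W(z)=\kappa(1-|z_1|^2)^{\beta-d}V(z_1),\quad|z_1|<1,
\]
and $W(z)=0$ for $|z_1|=1$.

Write $z=(z_1,z')$ and $f=\sum_\alpha f_\alpha(z_1)(z')^\alpha$, where $\alpha$
runs over the multi-indices in $d-1$ variables. We have the identities
\begin{align*}
	\|f\|^2&=\sum_\alpha\frac{\alpha!}{(\beta-1)_{|\alpha|}}
	\int_\bD|f_\alpha|^2(1-|z_1|^2)^{|\alpha|}d\mu,\\
	\int_\bS|f|^2Wd\sigma&=\sum_\alpha\frac{\alpha!}{(d-1)_{|\alpha|}}
	\int_\bD|f_\alpha|^2(1-|z_1|^2)^{|\alpha|}Vd\mu.
\end{align*}
The first follows from \eqref{monomials}. For the second, recall that under
$\sigma$ the variable $z_1$ has density $\frac{d-1}\pi(1-|z_1|^2)^{d-2}$, and
that for given $z_1$ the variable $z'$ is uniformly distributed on a sphere of
radius $(1-|z_1|^2)^{1/2}$. For $j\ge1$ we have $(\beta-1)_j/(d-1)_j\le\kappa$.
Applying Proposition \ref{weight} (i) to the term $\alpha=0$, and the bound
$V\le\Lambda$ to the others, we get
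\[
	\|f\|^2-\int_\bS|f|^2Wd\sigma
	\ge c_0\|\theta f_0\|^2+(1-\kappa\Lambda)\|f-f_0\|^2\ge2c^2\|\theta f\|^2
\]
for some $c>0$, because $\theta=(1-z_1)^A$ is a multiplier.

We may assume that $\eps\le c^2$. Let $b$ be given by Proposition
\ref{realize}. Then
\begin{equation}\label{lower}
	\|f\|^2-\|bf\|^2\ge c^2\|\theta f\|^2,
\end{equation}
which proves (i). By \eqref{realized} and \eqref{lower}, for small $t>0$,
\[
	\|(b\pm t\theta^2)f\|^2
	\le\|bf\|^2+\big(2Ct+t^2\|M_\theta\|^2\big)\|\theta f\|^2\le\|f\|^2.
\]
So $b$ is not an extreme point. Since $\theta$ has no zeros in $\Bd$,
\eqref{lower} implies \eqref{local}. By Lemma \ref{kerpol}, the polynomials and
the kernels belong to $\Hbeta(b)$ and have the same closed span.

Suppose that this span is all of $\Hbeta(b)$. By \eqref{realized} and
Proposition \ref{weight} (iii), the numbers
$\|v_n\|_\Delta^2\le2+\eps\|\theta v_n\|^2$ are bounded. In particular
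$b\ne0$, since $\|v_n\|\to\infty$. The dilations $h_r(z)=h(rz)$ satisfy
$|h_r|\le2^\beta|h|$, so that
\[
	\|bh_r\|^2\le4^\beta\Big(\int_\bD|h|^2Vd\mu+\eps\|\theta h\|^2\Big)<\infty,
	\quad0<r<1.
\]
Hence $bh\in\Hbeta$. As $bv_n\to bh$ pointwise, Theorem \ref{criterion} (iii)
gives $g\in\Hbeta$ with $bg=bh$. Then $h=g\in\Hbeta$, which is false. This
proves (ii), and the last assertion follows from Remark \ref{A2}.\qed

\section{The Hardy space of the ball}
For $\beta=d$ the obstruction is of a different kind: $\cL_\Delta$ will contain
a nonzero element which vanishes at every point of the ball. This is analogous
to the splitting of $P^2(\mu)$-spaces in the disc (see \cite{KM}), which Limani
and Malman \cite{LM} related to smooth approximation in $\cH(b)$. Let $d\ge2$.
Call a subset of $\bS$ \emph{invariant} if it is invariant under separate
rotations of the coordinates. The orbits of this action are tori of
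$\sigma$-measure zero.

\begin{lemma}\label{runge}
Let $K\subset\bS$ be compact and invariant, and let $\eps>0$. There are a
polynomial $g$ and a compact set $F\subset\bS\setminus K$ with
$\sigma(\bS\setminus(K\cup F))<\eps$, such that $|g|<\eps$ on $K$ and
$|g-1|<\eps$ on $F$.
\end{lemma}
\begin{proof}
Let $\zeta\in\bS\setminus K$ have nonzero coordinates, and put
$t_i=|\zeta_i|^2$. The function $\prod_i|z_i|^{t_i}$ attains its maximum over
$\bS$ only on the orbit of $\zeta$, which does not meet $K$. Approximating the
$t_i$ by rationals, we find a multiple $q$ of a non-constant monomial with
$|q(\zeta)|>1$ and $|q|<1$ on $K$. Hence there are finitely many such functions
$q_1,\dots,q_l$ for which $O=\bigcup_i\{|q_i|>1\}$ covers $\bS\setminus K$ up to
a set of measure less than $\eps/2$.

By Runge's theorem there are polynomials $\phi_j$ in one variable which tend to
$1$ uniformly on $\overline\bD$, and to $0$ pointwise on
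$\bC\setminus(\overline\bD\cup[1,\infty))$. The polynomials
$1-\prod_i\phi_j(q_i)$ tend to $0$ uniformly on $K$ and to $1$ a.e.\ on
$O\cap\bS$. Now apply Egorov's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Take a sequence of orbits whose union is dense in $\bS$. Let $E_n$, $n\ge1$, be
a compact invariant neighborhood of the $n$-th orbit with
$\sigma(E_n)\le2^{-n-2}$. Apply Lemma \ref{runge} with
$K=E_1\cup\dots\cup E_n$ and $\eps=2^{-n-2}$ to get $g_n$ and $F_n$. The compact
set $F=\bigcap_nF_n$ is disjoint from every $E_n$, and $\sigma(F)\ge1/2$. Choose
$0<\eps_n\le2^{-n-2}$ with $\eps_n\|g_m\|_\infty^2\le2^{-n}$ for $m<n$, and put
\[
	\omega_0=\sum_n\eps_n1_{E_n},\qquad\omega=\omega_0+\tfrac141_F.
\]
Then $\int|g_m|^2\omega_0\,d\sigma\le4^{-m}+2^{-m}$, and $g_m\to1_F$ in
$L^2(\omega\,d\sigma)$.

By a theorem of Aleksandrov (see \cite{Aleksandrov,Rudin}), every bounded,
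strictly positive, lower semicontinuous function on $\bS$ agrees a.e.\ with the
modulus of a function in $H^\infty(\Bd)$. Since $\omega$ is upper semicontinuous
and $0\le\omega\le1/2$, there is $b\in H^\infty$ with $|b|^2=1-\omega$ a.e. For
this $b$ we have $\|g\|_\Delta^2=\int|g|^2\omega\,d\sigma$.

Given $z\in\Bd$, choose $r_i>|z_i|$ with $\sum_ir_i^2<1$. The set
$\{\zeta\in\bS:|\zeta_i|>r_i\text{ for all }i\}$ is open and non-empty, so it has
$\omega_0\,d\sigma$-measure $c>0$. By invariance, the monomials are orthogonal
in $L^2(\omega_0\,d\sigma)$. Hence
\[
	\int_\bS|g|^2\omega_0\,d\sigma\ge c\sum_\alpha|\hat g(\alpha)|^2r^{2\alpha},
	\quad g=\sum_\alpha\hat g(\alpha)z^\alpha\in\cH_d.
\]
The sum on the right is the squared Hardy norm of a polydisc containing $z$, so
it controls $|g|^2$ near $z$. This proves \eqref{local}, and it also shows that
$g_m\to0$ pointwise in $\Bd$.

Thus $[g_m]$ converges to some $G\ne0$ in $\cL_\Delta$, and $(0,G)\in\cN$ by
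\eqref{N}. Since $M_b$ is injective, $(0,G)\notin\cM$. The result follows from
Lemma \ref{kerpol} and Theorem \ref{criterion}.
\end{proof}

\section{Spaces of higher order}
For a positive integer $m$, let $\Hbeta(b,m)$ be the space with kernel
\[
	s^\beta(z,w)(1-b(z)b(w)^*)^m,
\]
whenever this function is positive. If $b$ is contractive on $\cH_{\beta/m}$,
it is the $m$-th power of the kernel of $\cH_{\beta/m}(b)$. As in \cite{AD},
Theorem \ref{positive} and \S2.1 then give the following extension of
\cite[Corollary 3]{AD}.

\begin{corollary}
Let $b$ be a contractive row multiplier of $\cH_\gamma$ with $\|b(0)\|<1$. The
polynomials form a dense subset of $\Hbeta(b,m)$ for $\beta>m\gamma$. If
$\gamma=d$ and $\log(1-\|b\|^2)\in L^1(\sigma)$, the same holds for $\beta=md$.
\end{corollary}

We turn to the endpoint $d=1$, $\beta=m$. In contrast to the case $m=1$, no
condition on the boundary modulus of $b$ appears.

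\begin{theorem}\label{higher}
Let $b:\bD\to\bD$ be analytic, with $1-|b(z)|\ge c(1-|z|)^\alpha$ for some $c>0$
and $0\le\alpha<1/2$. Then for every $m\ge2$ the space $\cH_m(b,m)$ contains
$H^2$, and the polynomials are dense in it. There are inner functions $b$ which
satisfy the hypothesis.
\end{theorem}
\begin{proof}
Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$, and let $\nu$ be the Clark measure of $b$
on the unit circle $\bT$, so that
\[
	P\nu(z)=\int P(z,\zeta)\,d\nu(\zeta)=\frac{1-|b(z)|^2}{|1-b(z)|^2}
	\ge\frac c4(1-|z|)^\alpha.
\]
We claim that every Lipschitz function $G$ on $\bT$ with Lebesgue mean zero
satisfies
\begin{equation}\label{poincare}
	\|G\|_{L^2(\bT)}^2\le C\,Q(G),\qquad
	Q(G)=\iint_{\zeta\ne\xi}\frac{|G(\zeta)-G(\xi)|^2}{|\zeta-\xi|^2}
	\,d\nu(\zeta)\,d\nu(\xi).
\end{equation}
Let $r_n=1-2^{-n}$. For $x\in\bT$, let $G_n(x)$ be the mean of $G$ with respect to
the probability measure $P(r_nx,\cdot)\,d\nu/P\nu(r_nx)$. The function $G_0$ is
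constant. From Jensen's inequality and the estimate
\begin{equation}\label{poisson}
	P(rx,\zeta)\le8(1-r)|x-\zeta|^{-2}
\end{equation}
we get $|G_n(x)-G(x)|^2\le C_G2^{-n(1-\alpha)}$. So $G_n\to G$ uniformly. By
Jensen's inequality again,
\[
	|G_n(x)-G_{n+1}(x)|^2\le C4^{n\alpha}\iint|G(\zeta)-G(\xi)|^2
	P(r_nx,\zeta)P(r_{n+1}x,\xi)\,d\nu(\zeta)\,d\nu(\xi).
\]
The mean over $x$ of the product of the two Poisson kernels is
$P(r_nr_{n+1}\zeta,\xi)$. Therefore \eqref{poisson} gives
\[
	\|G_n-G_{n+1}\|_{L^2(\bT)}^2\le C2^{-n(1-2\alpha)}Q(G).
\]
Since $\alpha<1/2$ and $\|G\|_{L^2(\bT)}\le\|G-G_0\|_{L^2(\bT)}$, summing the
square roots proves \eqref{poincare}.

By the Herglotz representation,
\[
	\frac{1-b(z)\overline{b(w)}}{1-z\overline w}
	=(1-b(z))(1-\overline{b(w)})\,l(z,w),\qquad
	l(z,w)=\int\frac{d\nu(\zeta)}{(1-z\overline\zeta)(1-\overline w\zeta)}.
\]
Apply \eqref{poincare} to a finite sum
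$G(\zeta)=\sum_jx_j\zeta/(1-\overline{w_j}\zeta)$ with $w_j\in\bD$. Since
\[
	\frac{G(\zeta)-G(\xi)}{\zeta-\xi}
	=\sum_j\frac{x_j}{(1-\overline{w_j}\zeta)(1-\overline{w_j}\xi)},
\]
we obtain
$\sum_{i,j}\overline{x_i}x_js(w_i,w_j)\le C\sum_{i,j}\overline{x_i}x_jl(w_i,w_j)^2$.
Thus $Cl^2-s\gg0$, and so $(1-b)^2H^2\subset\cH_2(b,2)$. The same argument for
$-b$ gives $(1+b)^2H^2\subset\cH_2(b,2)$. The identity
\[
	(1-b)^2(2+b)+(1+b)^2(2-b)=4
\]
now shows that $H^2\subset\cH_2(b,2)$.

The function $1-\overline{b(0)}b$ belongs to $\cH(b)$ and is invertible in
$H^\infty$. Multiplying by its $(m-2)$-th power we get $H^2\subset\cH_m(b,m)$.
The inclusion is continuous by the closed graph theorem. It has dense range,
because the reproducing kernels of $\cH_m(b,m)$ are bounded functions. Hence the
polynomials are dense.

Finally, Smith \cite{Smith} and Aleksandrov, Anderson and Nicolau \cite{AAN}
proved that there are non-constant inner functions with
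\[
	\lim_{|z|\to1}\frac{(1-|z|^2)|b'(z)|}{1-|b(z)|^2}=0.
\]
Integration along radii shows that they satisfy the hypothesis for every
$\alpha\in(0,1/2)$.
\end{proof}

The hypothesis of Theorem \ref{higher} is only a sufficient condition, and we
have not decided the analogue of Theorem \ref{main} (ii) for these spaces.

\begin{question}
Let $d=1$ and $m\ge2$. Are the polynomials dense in every space $\cH_m(b,m)$,
with $b$ scalar, that contains them?
\end{question}

\end{document}
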